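\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OU}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Jac}{\mathsf{J}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\n}{\mathbf{n}}
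\newcommand{\HR}{H_{\mathrm{RWA}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[The rotating-wave approximation for all times]{The rotating-wave approximation for spin--boson models holds for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rotating-wave approximation for a two-level system, weakly coupled to a resonant continuum of boson modes, is accurate uniformly in time. Once the Bloch--Siegert shift is included, the exact and the approximate unitary groups of spin and field differ by $O(\lambda)$, in operator norm on every bounded energy range and for all $t\in\R$, where $\lambda$ is the coupling constant. The field may be massive or massless, Ohmic coupling is allowed, and no bound on the number of bosons is assumed. The order $\lambda$ is optimal, and without the shift the error is of order one.

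As a consequence, the excitation number is almost conserved forever, and the many-boson scattering operators of the two models agree up to $O(\lambda)$. The proof combines an exact dressing transformation, constructed by transport of measure, with smoothing estimates derived from energy conservation and Ising correlation inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The interaction of an atom with a quantized field is usually treated in the rotating-wave approximation (RWA), which deletes the terms that change the number of excitations. The rigorous error bounds known for it grow with time. For a field with a continuum of modes this is a serious restriction. At coupling $\lambda$ an excited atom lives for a time of order $\lambda^{-2}$, and spontaneous emission, the formation of a spectral line and resonant scattering all take at least that long. The bound obtained for such fields by Balmaseda, Lonigro and P\'erez-Pardo \cite{BLP} is of order $(\lambda+\lambda^2|t|)^{1/2}$. It ceases to be informative just when the atom decays.

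This article removes the restriction on time. To explain the method, let $A,B$ be two Hamiltonians and let $I$ be an operator close to the identity. Then
\begin{equation}\label{eq:duhamel}
\langle \e^{-\ii tA}\Phi,I\e^{-\ii tB}\Psi\rangle-\langle\Phi,I\Psi\rangle
=\ii\int_0^t\langle \e^{-\ii sA}\Phi,(AI-IB)\e^{-\ii sB}\Psi\rangle\,\d s .
\end{equation}
Averaging methods amount to choosing $I$ so that $AI-IB$ is small. However small it is, the resulting bound grows linearly in $t$. We look instead for a factorization $AI-IB=Y^*Y'$ in which $Y\e^{-\ii sA}\Phi$ and $Y'\e^{-\ii sB}\Psi$ are square integrable in $s$. This forces $I$ to map eigenvectors of $B$ exactly to eigenvectors of $A$, so $I$ cannot be taken from a finite order of perturbation theory. We construct it from the exact ground state.

\subsection{Results}

In units in which the spin gap is $1$, let $K=\sigma_+\sigma_-$, $H_0=K+\d\Gamma(\omega)$ and
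\begin{align}
H&=H_0+\lambda(\sigma_++\sigma_-)\big(a(f)+a^\dag(f)\big),\label{eq:H}\\
\HR&=H_0+\Delta K+\lambda\big(\sigma_+a(f)+\sigma_-a^\dag(f)\big),\qquad
\Delta=\lambda^2\langle f,(\omega+1)^{-1}f\rangle .\label{eq:HR}
\end{align}
The number $\Delta$ is the Bloch--Siegert shift. The frequency scale $\alpha$ of \cite{BLP} is $1/\lambda$, and the time variable there is our $\lambda t$.

We assume that the field correlation function is integrable in a suitable sense and that the spin is resonant with the continuum (Hypothesis~\ref{hyp:field}). Our main result, Theorem~\ref{thm:main}, is that for small $\lambda$ and all $\En\ge1$,
\begin{equation}\label{eq:intro}
\sup_{t\in\R}\big\|\big(\e^{-\ii t(H-E)}-\e^{-\ii t\HR}\big)\,1_{[0,\En]}(H_0)\big\|\le C\lambda\,\En^{5/2},
\qquad E=\inf\sigma(H).
\end{equation}
The estimate concerns the whole state of spin and field, and depends on the initial state only through its energy. It therefore covers resonant wave packets of any duration, arriving at any time, and accompanied by any number of soft bosons.

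Corollary~\ref{cor:S} transfers \eqref{eq:intro} to the scattering operators. Proposition~\ref{prop:sharp} shows that the order $\lambda$ cannot be improved and that the coefficient of $\lambda^2$ in $\Delta$ cannot be changed. In particular, the unshifted RWA of \cite{BLP} fails on the time scale $\lambda^{-2}$.

\subsection{Context and related work}

Quantitative RWA bounds based on integration by parts were developed in \cite{BFGY}. They were applied to the quantum Rabi model in \cite{BFHL}, to higher orders in \cite{DLYB}, to Markovian open systems in \cite{BFGY2}, and to massive structured fields in \cite{BLP}. The Hamiltonian bounds among these deteriorate with time. The bound of \cite{BLP} needs no continuum of modes, so it applies to fields that we do not treat.

On the scale $t=\tau/\lambda^2$, the weak coupling limit of Davies \cite{Dav} describes the spin alone. Its extension to spin and field \cite{AFL,DD} is a qualitative form of the RWA: it gives convergence to a quantum Langevin dynamics at fixed $\tau$, for suitably rescaled states and without a rate. Markovian approximations that are uniform in time are known for the reduced state of the spin, see \cite{Mer}. The long-time behaviour of the massless model was analysed by cluster expansions in \cite{DK,DGK}, without a comparison with $\HR$; the infrared condition in \cite{DGK} excludes Ohmic coupling. In physics, number-conserving models are obtained from the polaron transformation \cite{SH} and are supported by numerical evidence \cite{SCG}. To first order in $\lambda$ our dressing is of this type. We know of no earlier RWA bound for the full unitary dynamics that is uniform in time.

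The proof borrows several ideas.
\begin{itemize}
\item Factorization into square integrable parts is Kato's method of smooth perturbations \cite{Kato}. Buchholz \cite{Buc} used bounds on the energy to obtain square integrability of energy-lowering operators.
\item The relation between the ground state and a long-range Ising model is classical, see \cite{Spo,HHS}. We control that model with the inequality of Ding, Song and Sun \cite{DSS}, which Bauerschmidt and Dagallier \cite{BD} also applied along a Gaussian flow.
\item Commuting a gradient with a ground-state transformed operator goes back to Bakry--\'Emery and to Helffer--Sj\"ostrand \cite{HS}. We use this in real time.
\item The transport map is the heat-flow map of Kim and Milman \cite{KM}.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:abstract} contains a comparison principle and a smoothing estimate for linear systems. Section~\ref{sec:app} introduces the model, verifies the assumptions of these two tools, and proves the main theorem and its consequences. Section~\ref{sec:disc} discusses their scope.

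\section{Time-uniform bounds: definitions and abstract results}\label{sec:abstract}

Fix a time horizon $T\ge1$. For a self-adjoint $A\ge0$ write $P^A_\En=1_{[0,\En]}(A)$. In this section such operators have compact resolvent, and their eigenvectors lie in a subspace $\Sc$ contained in all their domains.

\begin{definition}
For a seminorm $\N$ on $\Sc$, set
\[
[\N]_{A,\En}=\sup\Big\{\Big(\int_0^T\N(\e^{-\ii tA}\Psi)^2\,\d t\Big)^{1/2}:\Psi\in\Ran P^A_\En,\ \|\Psi\|=1\Big\}.
\]
\end{definition}

This quantity is finite, because $P^A_\En$ has finite rank.

\begin{proposition}\label{prop:compare}
One has
\begin{equation}\label{eq:DK}
\|(1-P^A_{2\En})P^B_\En\|\le\En^{-1}\|(A-B)P^B_\En\| .
\end{equation}
If $I:\Sc\to\Sc$ is linear and $|\langle\Phi,(AI-IB)\Psi\rangle|\le\N(\Phi)\N'(\Psi)$ on $\Sc$, then for $0\le t\le T$,
\[
\|(\e^{-\ii tA}-\e^{-\ii tB})P^B_\En\|\le[\N]_{A,2\En}[\N']_{B,\En}+2\|(I-1)P^B_\En\|+2\En^{-1}\|(A-B)P^B_\En\| .
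\]
\end{proposition}

\begin{proof}
For $Z=(1-P^A_{2\En})P^B_\En$ we have $2\En\|Z\|\le\|AZ\|\le\|(A-B)P^B_\En\|+\En\|Z\|$. This is \eqref{eq:DK}, a case of the Davis--Kahan inequality. It bounds the component of the difference in $\Ran(1-P^A_{2\En})$ by the third term. For the other component, take $\Phi\in\Ran P^A_{2\En}$ in \eqref{eq:duhamel}, use the Cauchy--Schwarz inequality in $s$, and replace $I$ by $1$ in the two terms on the left.
\end{proof}

We shall apply this to fields with finitely many modes, with constants independent of $T$ and of the number of modes.

\begin{hypothesis}\label{hyp:modes}
Let $n\in\mathbb N$ and $T\le2\pi n$. The modes are indexed by a set of $d$ positive integers $j$. They have frequencies $\nu_j=j/n$ and couplings $f_j>0$. With $W(z)=\sum_jf_j^2\e^{-z\nu_j}$, there are $C_0>0$ and $0<\epsilon_0<1/2$ such that:
\begin{itemize}
\item[(a)] $nf_j^2\le C_0\min(\nu_j,1)$ and $\sum_j\nu_j^2f_j^2\le C_0$;
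\item[(b)] every integer $j$ with $|j/n-1|\le\epsilon_0$ is a mode, and $nf_j^2\ge1/C_0$ for these $j$;
\item[(c)] $\int_{-T}^T|W^{(k)}(s+\ii t)|\,\d t\le C_0(1+s)^{-1-k}$ for $s\ge0$ and $k=0,1$.
\end{itemize}
\end{hypothesis}

Constants $C$ depend only on $C_0$ and $\epsilon_0$. Part (a) and the inequality $\sum_{j\ge1}j^m\e^{-aj}\le C_ma^{-m-1}$ give
\begin{equation}\label{eq:W}
\sum_j(\nu_j^{-1}+\nu_j^2)f_j^2\le C,\qquad|W^{(k)}(s)|\le C(1+s)^{-2-k}\quad(s\ge0,\ k=0,1,2).
\end{equation}
Let $\omega=\operatorname{diag}(\nu_j)$, $f^s=\e^{-s\omega}f$ and
\[
g=(\omega+1)^{-1}f=\int_0^\infty\e^{-s}f^s\,\d s .
\]
A dot denotes the bilinear product on $\C^d$. We use the Hilbert norms
\begin{gather*}
|y|_\omega^2=\sum_j\nu_j|y_j|^2,\qquad
|y|_{u,a}^2=\int_u^\infty(1+s)^{2a}|f^s\cdot y|^2\,\d s,\qquad|y|_\circ=|y|_{0,0},\\
|y|_*=\min\Big\{\|\rho\|_{L^2(0,\infty)}:y=\int_0^\infty\rho(s)f^s\,\d s\Big\},\\
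q(y)=|\omega y|_{0,1},\qquad\ell(y)^2=|f\cdot y|^2+|g\cdot y|^2+|\omega y|_{0,1/2}^2 .
\end{gather*}
The vectors $f^s$ span $\C^d$, and $|\cdot|_*$ is dual to $|\cdot|_\circ$. Note that $|g|_*\le1$ and $|\omega y|_\circ\le\ell(y)$. All these norms extend to $\C^d\otimes\mathcal K$, for any Hilbert space $\mathcal K$, as tensor product norms.

\begin{lemma}\label{lem:norms}
\begin{itemize}
\item[(i)] $|y|_\circ+\ell(y)+\int_0^\infty|\omega f^s\cdot y|\,\d s\le Cq(y)$, $q(y)\le C|y|_\omega$, and $|y|_\omega\le C|y|_*$.
\item[(ii)] $\int_0^\infty|y|_{u,a}^2\,\d u\le|y|^2_{0,a+1/2}$.
\item[(iii)] $|\omega^kf^s|_{u,0}\le C(1+s+u)^{-3/2-k}$ for $k=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(s)=f^s\cdot y$, so that $q(y)=\|(1+s)\varphi'\|_2$. Hardy's inequality gives $\|\varphi\|_2\le2q(y)$, and $\|\varphi\|_\infty\le\|\varphi'\|_1\le q(y)$. This proves the first bound. The map $y\mapsto(1+s)\omega^{1/2}f^s\cdot y$, composed with its adjoint, has kernel $(1+s)(1+s')|W'(s+s')|\le C/(s+s')$. It is therefore bounded by Hilbert's inequality, which proves the second bound. The third follows from $\int_0^\infty|f^s|_\omega^2\,\d s\le C$. Part (ii) is Fubini's theorem, and (iii) follows from \eqref{eq:W}.
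\end{proof}

The next result expresses that a resonant oscillator which stays excited must radiate, and that it cannot radiate more energy than is available. We write $\|\cdot\|_T$ for the norm in $L^2(0,T)$.

\begin{proposition}\label{prop:smooth}
Assume Hypothesis~\ref{hyp:modes}. Let $A$ be self-adjoint on $\mathcal K$, let $0<\lambda\le1$, and let $p\in\{f,2g,2\omega g\}$. Suppose that $\xi(t)\in\C^d\otimes\mathcal K$ and $\beta(t)\in\mathcal K$ solve
\[
\ii\dot\xi=(A+\omega)\xi+\lambda p\,\beta+r,\qquad\ii\dot\beta=(A+1)\beta+r_0
\]
on $[0,T]$, with continuous $r,r_0$, and that $|\xi(t)|_\omega\le\Lambda$ and $\|\beta(t)\|\le\Lambda$. Then
\[
\lambda\|\beta\|_T+\|\ell(\xi)\|_T\le C\big(\Lambda+\||r|_*\|_T+\lambda\|r_0\|_T\big).
\]
\end{proposition}

\begin{proof}
Applying $\e^{\ii tA}$ we may assume $A=0$. Write $r(t)=\int_0^\infty f^s\rho(s,t)\,\d s$ with $\|\rho(\cdot,t)\|_2=|r(t)|_*$. Duhamel's formula reads
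\begin{equation}\label{eq:xi}
\xi(t)=\e^{-\ii t\omega}\xi(0)-\ii\int_0^t\e^{-\ii(t-t')\omega}\big(\lambda p\beta(t')+r(t')\big)\,\d t' .
\end{equation}
Let $\hat y(\nu)=\int_0^T\e^{\ii\nu t}y(t)\,\d t$. Since $T\le2\pi n$, Parseval's identity gives $\sum_{j\in\mathbb Z}\|\hat y(j/n)\|^2=2\pi n\|y\|_T^2$. The Cauchy--Schwarz inequality in $s$ gives $\nu_j\|\hat r_j(\nu_j)\|^2\le\frac12f_j^2\|\hat\rho(\cdot,\nu_j)\|_2^2$, and $f_j^2\le C/n$. Hence \eqref{eq:xi} at $t=T$ yields
\[
\lambda^2\sum_j\nu_jp_j^2\|\hat\beta(\nu_j)\|^2\le C\big(\Lambda^2+\||r|_*\|_T^2\big).
\]
By (b), $\nu_jp_j^2\ge1/(Cn)$ if $|j/n-1|\le\epsilon_0$. For all other $j\in\mathbb Z$ we use the equation for $\beta$, which gives $|\nu-1|\,\|\hat\beta(\nu)\|\le\|\hat r_0(\nu)\|+2\Lambda$. Summing over $j$ proves the bound on $\lambda\|\beta\|_T$.

For the first term of \eqref{eq:xi}, Parseval's identity gives
\[
\|y\cdot\e^{-\ii t\omega}\xi(0)\|_T^2\le2\pi n\sum_j|y_j|^2\|\xi_j(0)\|^2 .
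\]
Take $y=f$, $g$ and $\omega f^s$, and note that $\int_0^\infty(1+s)\nu^2\e^{-2s\nu}\,\d s=\nu/2+1/4$. By (a), this term contributes at most $C\Lambda$ to $\|\ell(\xi)\|_T$.

A source of the form $f^{s'}\chi(t)$ contributes to $\omega^kf^s\cdot\xi$ a convolution of $\chi$ with $W^{(k)}(s+s'+\ii\,\cdot)$. By (c), its norm is at most $C(1+s+s')^{-1-k}\|\chi\|_T$. So this source contributes at most $C(1+s')^{-1}\|\chi\|_T$ to $\|\ell(\xi)\|_T$. The function $(1+s')^{-1}$ is square integrable, and $p$ is a combination of $f=f^0$ and $g$, because $\omega g=f-g$. The second term of \eqref{eq:xi} therefore contributes at most $C(\lambda\|\beta\|_T+\||r|_*\|_T)$.
\end{proof}

\section{Application: the rotating-wave approximation for all times}\label{sec:app}

\subsection{Spin--boson models}\label{sec:model}

Let $\mathfrak h=L^2(X)$ for a measure space $X$, let $\mathcal F$ be the Bose--Fock space over $\mathfrak h$, and let $\mathfrak H=\C^2\otimes\mathcal F$. The dispersion relation $\omega$ is measurable and positive almost everywhere. We write $e_0,e_1$ for the lower and the upper spin state, and $\Omega_0=e_0\otimes\mathrm{vac}$. For $\operatorname{Re}z\ge0$ set $W(z)=\langle f,\e^{-z\omega}f\rangle$.

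\begin{hypothesis}\label{hyp:field}
One has $f,\omega f\in\mathfrak h$ and
\begin{equation}\label{eq:hyp}
\int_\R|W^{(k)}(s+\ii t)|\,\d t\le C(1+s)^{-1-k}\qquad(s\ge0,\ k=0,1).
\end{equation}
The spectral measure of $\omega$ in $f$ then has a continuous density $J$, and we require $J(1)>0$.
\end{hypothesis}

Fourier inversion gives $J(\nu)\e^{-s\nu}\le C/(1+s)$. Choosing $s=1/\nu$, we get
\begin{equation}\label{eq:J}
J(\nu)\le C\min(\nu,1).
\end{equation}
In particular $\omega^{-1/2}f\in\mathfrak h$. So the operators \eqref{eq:H} and \eqref{eq:HR} are self-adjoint on $\Dom H_0$ and bounded below.

\begin{example}
Let $\omega(k)=|k|$ on $\R^3$ and $f(k)=|k|^{-1/2}\chi(k)$, with $\chi$ a Schwartz function. This is the Ohmic case: $J(\nu)/\nu$ is smooth and rapidly decreasing on $[0,\infty)$. Integration by parts gives $|W^{(k)}(z)|\le C(1+|z|)^{-2-k}$, and \eqref{eq:hyp} follows. The densities $J(\nu)=\nu^a\e^{-\nu/\nu_c}$ with $a\ge1$ also satisfy \eqref{eq:hyp}, since $W(z)$ is then a multiple of $(z+1/\nu_c)^{-a-1}$.
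\end{example}

\begin{example}
If $\omega\ge m>0$, it suffices for \eqref{eq:hyp} that $W(\ii t)$ and $W'(\ii t)$ be integrable. Indeed, $W^{(k)}(s+\ii\,\cdot)$ is the convolution of $W^{(k)}(\ii\,\cdot)$ with the Poisson kernel. For $s\ge1$ this kernel can be replaced by the Fourier transform of $\chi(\nu)\e^{-s\nu}$, where $\chi$ is a smooth step between $m/2$ and $m$. Its $L^1$ norm is $O(\e^{-ms/3})$. This covers $\omega(k)=(k^2+m^2)^{1/2}$ on $\R^3$ with Schwartz $f$.
\end{example}

We now pass to finitely many modes. Put $\omega_{(n)}=\lceil n\omega\rceil/n$ and $f_{(n)}=1_{\omega\le n}f$. Let $\mathfrak h_n$ be the span of the nonzero vectors $1_{\omega_{(n)}=j/n}f_{(n)}$, and let $f_j$ be their norms. The space $\mathfrak h_n$ is finite dimensional, contains $f_{(n)}$ and reduces $\omega_{(n)}$.

\begin{lemma}\label{lem:discrete}
There are $C_0,\epsilon_0$ such that, for every $T\ge1$, these modes satisfy Hypothesis~\ref{hyp:modes} for all sufficiently large $n$.
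\end{lemma}

\begin{proof}
Since $f_j^2=\int_{(j-1)/n}^{j/n}J$, part (a) follows from \eqref{eq:J} and $\omega f\in\mathfrak h$. Part (b) follows from $J(1)>0$. For $s\ge T$, part (c) follows from \eqref{eq:W}, which uses only (a), and from $|W^{(k)}(s+\ii t)|\le|W^{(k)}(s)|$. For $s\le T$ it follows from \eqref{eq:hyp}, because the discretized $W$ and $W'$ converge uniformly on compact subsets of $\{\operatorname{Re}z\ge0\}$.
\end{proof}

\emph{Up to and including Proposition~\ref{prop:finite}, the field has one-particle space $\C^d$ and satisfies Hypothesis~\ref{hyp:modes}.} The symbols $W,H,\HR,\Delta,E$ refer to this field, and $0<\lambda\le\lambda_0(C_0,\epsilon_0)$ is small.

We identify $\mathcal F$ with $L^2(\R^d,\mu)$, where $\mu$ is the standard Gaussian measure. Then
\[
a(y)=y\cdot\nabla,\qquad a(y)+a^\dag(y)=y\cdot x\quad(y\in\R^d),\qquad
\OU:=\d\Gamma(\omega)=\sum_j\nu_j(x_j-\partial_j)\partial_j .
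\]
We diagonalize $\sigma=\sigma_++\sigma_-$, so that a spinor is a function of $\sigma=\pm1$. If $\tau$ denotes the flip, then $K=\frac12(1-\tau)$, $e_0=(1,1)/\sqrt2$ and $e_1=(1,-1)/\sqrt2$. We write $\psi=\psi_0e_0+\psi_1e_1$.

Let $\Sc$ be the space of functions that become Schwartz functions after multiplication by $\e^{-|x|^2/4}$. It contains the eigenvectors of all the Hamiltonians below. The norms of Section~\ref{sec:abstract} are applied pointwise in $x$, and $\|\cdot\|$ is the $L^2(\mu)$ norm. Finally, $\q$ is the function $1+q(x)$.

\begin{lemma}\label{lem:moments}
For $\psi\in\Sc$ one has $\|\q\psi\|\le C\|(\OU+1)^{1/2}\psi\|$ and $\|\q^2\psi\|+\|\q\,q(\nabla\psi)\|\le C\|(\OU+1)\psi\|$.
\end{lemma}

\begin{proof}
Write $q(y)^2=\sum_i|v_i\cdot y|^2$ with real $v_i$. By \eqref{eq:W},
\[
\sum_i(|v_i|^2+|v_i|_\omega^2)=\sum_j(\nu_j^2+\nu_j^3)f_j^2\int_0^\infty(1+s)^2\e^{-2s\nu_j}\,\d s\le C .
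\]
The commutation relations give $\|(v\cdot x)\psi\|^2\le4\|v\cdot\nabla\psi\|^2+2|v|^2\|\psi\|^2$. Summing over the $v_i$ and using $q(y)\le C|y|_\omega$ gives the first bound.

Apply it to $\nu_j^{1/2}\partial_j\psi$, sum over $j$, and use $\sum_{i,j}\nu_i\nu_j\|\partial_i\partial_j\psi\|^2\le\|\OU\psi\|^2$. This bounds $\|\q|\nabla\psi|_\omega\|$, hence $\|\q\,q(\nabla\psi)\|$. Finally, apply it to $\q\psi$ and use $|\nabla\q|_\omega\le C$.
\end{proof}

\subsection{The ground state}

The operator $H$ has a unique positive normalized ground state $\Omega=(\Omega_+,\Omega_-)$, and $-C\lambda^2\le E\le0$. Define
\[
R^2=\Omega_+^2+\Omega_-^2,\qquad\theta=\tfrac12\log\frac{\Omega_+}{\Omega_-},\qquad c=\cosh2\theta,\qquad
\varrho_u=\e^{-u\OU}R^2,\qquad M_u=\nabla^2\log\varrho_u .
\]

We recall the correlation inequalities that we need. Consider an Ising model with ferromagnetic pair interactions on a finite set. Let $G$ be its two-point function in zero field. Let $\langle\cdot\rangle$ be the expectation in an \emph{arbitrary} external field, and let $\langle\cdot\rangle^\pm$ be the same expectation conditioned on $\gamma_o=\pm1$. A semicolon denotes a covariance. Then
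\begin{equation}\label{eq:DSS}
0\le\langle\gamma_i;\gamma_j\rangle\le G(i,j),\qquad0\le\langle\gamma_i;\gamma_j\rangle^\pm\le G(i,j),\qquad
0\le\langle\gamma_i\rangle^+-\langle\gamma_i\rangle^-\le2G(o,i).
\end{equation}
The lower bounds follow from the FKG inequality \cite{FV}. The upper bounds are Corollary~1.3 and Theorem~1.1 of \cite{DSS}. In zero field, the inequalities of Griffiths \cite{FV} and Lebowitz \cite{Leb} give
\begin{equation}\label{eq:Leb}
0\le\langle\gamma_i\gamma_j;\gamma_k\gamma_l\rangle\le G(i,k)G(j,l)+G(i,l)G(j,k).
\end{equation}

\begin{proposition}\label{prop:gs}
The functions $\log\Omega_\pm$ and $\log\varrho_u$ are smooth, and $\nabla\log\varrho_u(0)=0$. The following bounds hold at every $x\in\R^d$.
\begin{itemize}
\item[(i)] $|y\cdot M_uy'|\le C\lambda^2|y|_{u,a}|y'|_{u,-a}$ for $a=0,\frac12$, and $|y\cdot(\nabla^2\log\Omega_\pm)y'|\le C\lambda^2|y|_\circ|y'|_\circ$.
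\item[(ii)] $|\nabla\theta|_*\le C\lambda$, $|\nabla\theta+\lambda g|_*\le C\lambda^2\q$, and $|\theta|\le C\lambda\q$.
\item[(iii)] $|\nabla\log\Omega_\pm|_\omega\le C\lambda$.
\item[(iv)] $c-1\le C\lambda\q$ and $|c-1-2\lambda^2(g\cdot x)^2|\le C\lambda^3\q^3$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the Ising representation.} The operator $K$ generates the Markov chain $\gamma_s\in\{\pm1\}$ with covariance $\e^{-|s-s'|}$. The operator $\OU$ generates the Gaussian process $x_s$ with covariance $\e^{-|s-s'|\omega}$. Let $\Omega^{(L)}=\e^{-LH}\Omega_0/\|\e^{-LH}\Omega_0\|$. By the Feynman--Kac formula, $(\Omega^{(L)})^2\d\mu$ is the law of $(\gamma_0,x_0)$ when the two stationary processes are weighted by $\exp(-\lambda\int_{-L}^L\gamma_s\,f\cdot x_s\,\d s)$. Integrating out the Gaussian process gives
\begin{equation}\label{eq:FK}
\Omega^{(L)}_\sigma(x)^2=\mathbb E_L\big[1_{\gamma_0=\sigma}\,\e^{Y\cdot x-|Y|^2/2}\big],\qquad Y=-\lambda\int_{-L}^L\gamma_sf^{|s|}\,\d s .
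\end{equation}
Here $\mathbb E_L$ is the normalized expectation for the chain weighted by $\exp(\frac{\lambda^2}2\iint W(|s-s'|)\gamma_s\gamma_{s'})$. Applying $\e^{-u\OU}$ to \eqref{eq:FK} replaces $Y$ by $Y_u=\e^{-u\omega}Y$.

For fixed modes, $Y$ is bounded uniformly in $L$. Along a subsequence the law of $(\gamma_0,Y)$ converges, and $\Omega^{(L)}\to\Omega$ in $L^2(\mu)$. Thus \eqref{eq:FK} holds for $\Omega$ with the limiting law, and all derivatives converge locally uniformly. It therefore suffices to prove (i)--(iii) for finite $L$, up to errors that vanish as $L\to\infty$. We also see that all derivatives of $\nabla\log\Omega_\pm$, including that of order zero, are bounded. Those of $\nabla\log\varrho_u$ are bounded and decay exponentially in $u$. These qualitative bounds depend on the modes and serve only to justify the calculations. The symmetry $\gamma\to-\gamma$ gives $\theta(0)=0$ and $\nabla\log\varrho_u(0)=0$.

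Tilt $\mathbb E_L$ by $\e^{Y_u\cdot x-|Y_u|^2/2}$ and call the result $\langle\cdot\rangle$. This is the chain in an external field, with the additional pair interaction
\[
\mathcal I(s,s')=\lambda^2\big[W(|s-s'|)-W(|s|+|s'|+2u)\big],\qquad0\le\mathcal I(s,s')\le\lambda^2W(|s-s'|).
\]
On a grid the free chain is a nearest-neighbour ferromagnet. The Riemann sums of the weights converge boundedly as the grid is refined. So \eqref{eq:DSS} and \eqref{eq:Leb} apply, with $o=0$.

\emph{Step 2: the two-point function.} Let $G_t$ be the zero-field two-point function for the interaction $t\mathcal I$, where $0\le t\le1$. By \eqref{eq:Leb}, $0\le\partial_tG_t\le G_t\mathcal IG_t$ pointwise, the product being that of integral kernels. Put
\[
m(t)=\sup_s\int G_t(s,s')(1+|s-s'|)^{1/2}\,\d s' .
\]
The weight is submultiplicative, and $\int_0^\infty W(s)(1+s)^{1/2}\d s\le C$. Hence $m(t)\le m(0)+C\lambda^2\int_0^tm^2$. Since $m$ is continuous and $m(0)\le C$, for small $\lambda$ we obtain, with $G=G_1$,
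\begin{equation}\label{eq:G}
m(1)\le C,\qquad\int_{-L}^L|G(0,s)-\e^{-|s|}|\,\d s\le C\lambda^2 .
\end{equation}

\emph{Step 3: the bounds.} We have
\[
y\cdot M_uy'=\lambda^2\iint(f^{|s|+u}\cdot y)(f^{|s'|+u}\cdot y')\langle\gamma_s;\gamma_{s'}\rangle\,\d s\,\d s' .
\]
The same formula, with $u=0$ and $\langle\cdot\rangle^\pm$, gives $2\nabla^2\log\Omega_\pm$. Part (i) follows from \eqref{eq:DSS}, \eqref{eq:G} and the Schur test, because $(1+|s|+u)/(1+|s'|+u)\le1+|s-s'|$.

For $u=0$, reflection symmetry gives
\[
\nabla\log\Omega_\pm=-\lambda\int_0^L\langle\gamma_s\rangle^\pm f^s\,\d s .
\]
Since $|\gamma_s|=1$ and $|f^s|_\omega\le C(1+s)^{-3/2}$, part (iii) follows. By Lemma~\ref{lem:norms}(i) we also get $|x\cdot\omega\nabla\log\Omega_\pm|\le C\lambda\q$.

Moreover, $\nabla\theta=-\lambda\int_0^L\kappa(s)f^s\,\d s$ with $\kappa(s)=\frac12(\langle\gamma_s\rangle^+-\langle\gamma_s\rangle^-)$. By \eqref{eq:DSS}, $0\le\kappa\le G(0,\cdot)\le1$, and $\kappa=G(0,\cdot)$ at $x=0$. So \eqref{eq:G} gives $|\nabla\theta|_*\le C\lambda$ and, as $L\to\infty$, $|\nabla\theta(0)+\lambda g|_*\le C\lambda^2$. By (i), $|\nabla\theta(x)-\nabla\theta(0)|_*\le C\lambda^2|x|_\circ$. Integrating from $0$ to $x$ completes (ii), and also gives $|\theta+\lambda g\cdot x|\le C\lambda^2\q^2$.

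For (iv) we use the eigenvalue equation
\[
\tfrac12(1-\e^{\mp2\theta})=E\mp\lambda f\cdot x-x\cdot\omega\nabla\log\Omega_\pm+\tr(\omega\nabla^2\log\Omega_\pm)+|\nabla\log\Omega_\pm|_\omega^2 .
\]
By (i), the trace is at most $C\lambda^2\int_0^\infty|f^s|_\omega^2\,\d s\le C\lambda^2$. So the right-hand side is $O(\lambda\q)$, which gives the first bound in (iv). It implies the second where $\lambda\q\ge1$. Where $\lambda\q\le1$, use $c=1+2\theta^2+O(\theta^4)$ and the two bounds on $\theta$.
\end{proof}

\subsection{Smoothing estimates}

Let $V(p)=\sigma_+a(p)+\sigma_-a^\dag(p)$. We compare three nonnegative Hamiltonians: $H_1=H-E$, and
\[
H_j=H_0+\delta_jK+\lambda V(p_j),\qquad j=2,3,
\]
where
\[
p_2=f,\quad\delta_2=\lambda^2(|g|^2+|g|_\omega^2),\qquad p_3=2\omega g,\quad\delta_3=\lambda^2(2|g|^2+4|g|_\omega^2).
\]
Thus $H_2=\HR$, and $H_3$ is an intermediate model. The standard bounds on $a$ and $a^\dag$, together with \eqref{eq:W}, give
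\begin{equation}\label{eq:rel}
\|(H_j-H_0)\Psi\|\le C\lambda\|(H_0+1)^{1/2}\Psi\|\quad(j=1,2,3),\qquad H_2,H_3\ge\tfrac12H_0 .
\end{equation}
In particular $\|(H_0+1)\Psi\|\le C\|(H_j+1)\Psi\|$. Define the seminorms
\[
\N_m(\psi)=\|\ell(\nabla\psi)\|+\lambda\|\q^m\psi_1\|,\qquad m=0,1,2 .
\]

\begin{lemma}\label{lem:rwasmooth}
For $j=2,3$ and $\En\ge1$, one has $[\N_0]_{H_j,\En}\le C\En^{1/2}$ and $[\N_2]_{H_j,\En}\le C\En^{3/2}$.
\end{lemma}

\begin{proof}
On $\Sc$,
\[
\nabla H_j=(H_j+\omega)\nabla+\lambda p_j\sigma_-,\qquad
\sigma_-H_j=(H_j+1+\delta_j)\sigma_-+\lambda[\sigma_-,\sigma_+]a(p_j).
\]
Let $\Psi(t)$ be a normalized solution in $\Ran P^{H_j}_\En$. Apply Proposition~\ref{prop:smooth} to $\xi=\nabla\Psi(t)$ and $\beta=\sigma_-\Psi(t)$. We have $r=0$ and $\|r_0\|\le C\lambda\N_0(\Psi(t))$, and \eqref{eq:rel} allows $\Lambda^2=2\En$. The term $\lambda\|r_0\|_T$ is absorbed on the left, which proves the first bound.

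By Lemma~\ref{lem:moments} and the second identity,
\[
\lambda\|\q^2\psi_1\|\le C\lambda\|(H_j+1)\sigma_-\psi\|\le C\N_0(H_j\psi)+C\N_0(\psi).
\]
Since $H_j$ commutes with the evolution and has norm at most $\En$ on $\Ran P^{H_j}_\En$, the second bound follows.
\end{proof}

No such bound can hold for $H_1$, because $\nabla$ and $\sigma_-$ do not annihilate $\Omega$. We replace them by operators that do. Define the orthonormal spinors $\n_0=(\Omega_+,\Omega_-)/R$ and $\n_1=(\Omega_-,-\Omega_+)/R$. They depend only on $\theta$, and satisfy $\partial_\theta\n_0=\n_1/c$ and $\partial_\theta\n_1=-\n_0/c$. In particular $|\n_i-e_i|\le|\theta|\le C\lambda\q$. Set
\[
(D\Psi)_\sigma=(\nabla-\nabla\log\Omega_\sigma)\Psi_\sigma,\qquad b\Psi=\n_1\cdot\Psi .
\]
Both operators preserve the class $\Sc$.

\begin{lemma}\label{lem:alg}
For $\Phi,\Psi\in\Sc$,
\begin{align}
\langle\Phi,H_1\Psi\rangle&=\langle D\Phi,\omega D\Psi\rangle+\langle b\Phi,c\,b\Psi\rangle,\label{eq:form}\\
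DH_1\Psi&=(H_1+\omega)D\Psi-2(\nabla^2\log\Omega_\sigma)\,\omega D\Psi-2c\,\nabla\theta\,(\tau\n_0)\,b\Psi,\label{eq:DH}\\
bH_1\Psi&=(\OU+U)b\Psi-2c^{-1}\nabla\theta\cdot\omega(\n_0\cdot D\Psi),\label{eq:bH}
\end{align}
where $U$ is a real function with $|U-1|\le C\lambda\q$.
\end{lemma}

\begin{proof}
Write $\Psi_\sigma=\Omega_\sigma F_\sigma$. Then $(D\Psi)_\sigma=\Omega_\sigma\nabla F_\sigma$, $b\Psi=R(F_+-F_-)/2c$ and $\Omega_+\Omega_-=R^2/2c$. Since $H_1\Omega=0$,
\[
(H_1\Psi)_\sigma=\Omega_\sigma\Big(\OU F_\sigma-2\nabla\log\Omega_\sigma\cdot\omega\nabla F_\sigma+\tfrac12\e^{-2\sigma\theta}(F_\sigma-F_{-\sigma})\Big).
\]
Integration by parts gives \eqref{eq:form}. To get \eqref{eq:DH}, differentiate the bracket and use $\nabla\OU=(\OU+\omega)\nabla$. The derivative of $\e^{-2\sigma\theta}$ produces the term $-\Omega_{-\sigma}\nabla\theta\,(F_+-F_-)$, which is the last term of \eqref{eq:DH}.

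For \eqref{eq:bH} use
\[
\n_1\cdot\OU\Psi=\OU(b\Psi)-(\OU\n_1)\cdot\Psi+2\sum_j\nu_j\,\partial_j\n_1\cdot\partial_j\Psi,
\]
with $\nabla\n_1=-c^{-1}\n_0\nabla\theta$ and $\nabla=D+\nabla\log\Omega_\sigma$. This gives \eqref{eq:bH} with $Z\cdot\Psi$ in place of $Ub\Psi$, for a spinor-valued function $Z$. Taking $\Psi=\Omega$ shows that $Z\cdot\n_0=0$. Hence $Z=U\n_1$, where
\[
U=\n_1\cdot(K+\lambda\sigma f\cdot x-E)\n_1-c^{-2}|\nabla\theta|_\omega^2-2c^{-1}\sum_\sigma(\n_0)_\sigma(\n_1)_\sigma\,\nabla\theta\cdot\omega\nabla\log\Omega_\sigma .
\]
The bound on $U$ follows from Proposition~\ref{prop:gs} and $e_1\cdot Ke_1=1$.
\end{proof}

The system \eqref{eq:DH}--\eqref{eq:bH} is closed in $D\Psi$ and $b\Psi$. No hierarchy of higher products of annihilation operators appears.

\begin{proposition}\label{prop:fullsmooth}
Let $\N^{\rm ex}(\Psi)=\|\ell(D\Psi)\|+\lambda\|\q\,b\Psi\|$. Then $[\N^{\rm ex}]_{H_1,\En}\le C\En$ for $1\le\En\le\lambda^{-1}$.
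\end{proposition}

\begin{proof}
Let $X_0,X_1,X_2$ be the finite numbers $[\,\cdot\,]_{H_1,\En}$ associated with the seminorms $\|b\Psi\|$, $\|\q\,b\Psi\|$ and $\|\ell(D\Psi)\|$, respectively. For a normalized solution in $\Ran P^{H_1}_\En$, put $\xi=D\Psi(t)$ and $\beta=e_0\,b\Psi(t)$. By \eqref{eq:form} we may take $\Lambda^2=\En$ in Proposition~\ref{prop:smooth}.

Equation \eqref{eq:DH} is the first equation of that proposition, with $A=H_1$, $p=2g$ and
\[
r=-2(\nabla^2\log\Omega_\sigma)\omega\xi-2\big[(c-1)\nabla\theta\,\tau\n_0+\nabla\theta\,\tau(\n_0-e_0)+(\nabla\theta+\lambda g)e_0\big]b\Psi .
\]
Proposition~\ref{prop:gs} gives $|r|_*\le C\lambda^2(\ell(\xi)+\q|b\Psi|)$ pointwise.

For a scalar function $\psi$ we have $H_1(e_0\psi)=e_0\OU\psi+(\lambda\sigma f\cdot x-E)e_0\psi$. So \eqref{eq:bH} is the second equation, with $|r_0|\le C\lambda(\ell(\xi)+\q|b\Psi|)$. We conclude that
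\begin{equation}\label{eq:boot}
\lambda X_0+X_2\le C(\En^{1/2}+\lambda^2X_1+\lambda^2X_2).
\end{equation}

Next, pair \eqref{eq:bH} with $b\Psi$ and use Lemma~\ref{lem:moments}:
\[
\|\q\,b\Psi\|^2\le C\|b\Psi\|\big(\|bH_1\Psi\|+\lambda\|\q\,b\Psi\|+\lambda\|\ell(D\Psi)\|\big).
\]
Integration in time gives $X_1^2\le CX_0(\En X_0+\lambda X_1+\lambda X_2)$, and hence $X_1\le C(\En^{1/2}X_0+\lambda X_2)$. Insert this in \eqref{eq:boot}. Since $\lambda\En^{1/2}\le\lambda^{1/2}$ is small, we obtain $\lambda X_0+X_2\le C\En^{1/2}$, and then $\lambda X_1\le C\En$.
\end{proof}

\subsection{The dressing transformation}

Following \cite{KM}, let $\T_u$ be the flow
\[
\partial_u\T_u=w_u\circ\T_u,\qquad\T_0=\mathrm{id},\qquad w_u=-\omega\nabla\log\varrho_u .
\]
The heat equation $\partial_u\varrho_u=-\OU\varrho_u$ is the continuity equation of this flow with respect to $\mu$. So $\T_u$ maps the measure $R^2\mu$ to $\varrho_u\mu$.

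By Step 1 of the proof of Proposition~\ref{prop:gs}, $\T_u$ converges as $u\to\infty$ to a diffeomorphism $\T$. It maps $R^2\mu$ to $\mu$, and $\T^{\pm1}-\mathrm{id}$ are bounded together with all their derivatives. Hence the operators
\[
\U\psi=R\,(\psi\circ\T)\quad\text{on }\mathcal F,\qquad\V\psi=(\U\psi_0)\n_0+(\U\psi_1)\n_1\quad\text{on }\mathfrak H
\]
are unitary, and $\V\Omega_0=\Omega$. They map $\Sc$ onto itself, since relative to Lebesgue measure $\U$ is the map $\psi\mapsto(\det\nabla\T)^{1/2}\psi\circ\T$. Let $\Jac$ be the transpose of the Jacobian matrix $\nabla\T$.

\begin{lemma}\label{lem:flow}
At every $x$, and for $0\le u\le\infty$:
\begin{itemize}
\item[(i)] $q(\T_ux-x)\le C\lambda^2q(x)$, and $\int_0^\infty|\T_vx|^2_{v,-1/2}\,\d v\le Cq(x)^2$;
\item[(ii)] $\ell(\Jac y-y)\le C\lambda^2\ell(y)$, and $|\Jac y\cdot\omega\Jac y'-y\cdot\omega y'|\le C\lambda^2\ell(y)\ell(y')$.
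\end{itemize}
Moreover, $\|(\U-1)\psi\|\le C\lambda^2\|(\OU+1)\psi\|$ for $\psi\in\Sc$.
\end{lemma}

\begin{proof}
(i) Since $w_u(0)=0$, Proposition~\ref{prop:gs}(i) gives
\begin{equation}\label{eq:w}
|y\cdot w_u(x)|\le C\lambda^2|\omega y|_{u,a}|x|_{u,-a},\qquad a=0,\tfrac12 .
\end{equation}
By Lemma~\ref{lem:norms}, $|\omega^kf^s\cdot w_u(x)|\le C\lambda^2(1+s+u)^{-5/2-k}q(x)$ for $k=0,1$. The case $k=1$ gives $q(w_u(x))\le C\lambda^2(1+u)^{-2}q(x)$, and Gr\"onwall's lemma proves the first bound. In particular $\frac12q(x)\le q(\T_ux)\le2q(x)$.

The case $k=0$ now gives $|f^s\cdot(\T_vx-x)|\le C(1+s)^{-3/2}q(x)$. So $|\T_vx-x|_{v,-1/2}^2\le C(1+v)^{-3}q(x)^2$. Together with $\int_0^\infty|x|^2_{v,-1/2}\,\d v\le|x|_\circ^2$, this proves the second bound.

(ii) Set $y_u=[\nabla\T\,(\nabla\T_u)^{-1}]^\top y$. Then $y_0=\Jac y$, $y_\infty=y$ and $\partial_uy_u=M_u(\T_ux)\,\omega y_u$. Let
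\[
Q^2=\int_0^\infty|\omega y_u|_{u,0}^2\,\d u,
\]
which is finite for fixed modes. By Proposition~\ref{prop:gs}(i) and Lemma~\ref{lem:norms}(iii), for $k=0,1$,
\begin{equation}\label{eq:yu}
|\omega^kf^s\cdot(y_u-y)|\le C\lambda^2\int_u^\infty|\omega^kf^s|_{v,0}|\omega y_v|_{v,0}\,\d v\le C\lambda^2(1+s)^{-1-k}Q .
\end{equation}
Thus $|\omega(y_u-y)|_{u,0}\le C\lambda^2(1+u)^{-3/2}Q$. By Lemma~\ref{lem:norms}(ii), $Q\le\ell(y)+C\lambda^2Q$, so $Q\le2\ell(y)$. The first bound is now \eqref{eq:yu} at $u=0$. The second follows by integrating $\partial_u(y_u\cdot\omega y_u')=2\,\omega y_u\cdot M_u\omega y'_u$.

For the last claim let $\U_u\psi=R\,(\varrho_u^{-1/2}\psi)\circ\T_u$. These operators are unitary and interpolate between $1$ and $\U$. The continuity equation gives
\[
(\U-1)\psi=\int_0^\infty\U_u\Big(w_u\cdot\nabla\psi-\tfrac12(x\cdot w_u)\psi+\tfrac12(\operatorname{div}w_u)\psi\Big)\d u .
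\]
We have $|\operatorname{div}w_u|=\tr(\omega M_u)\le C\lambda^2\int_u^\infty|f^s|_\omega^2\,\d s\le C\lambda^2(1+u)^{-2}$. So the last term contributes at most $C\lambda^2\|\psi\|$.

By \eqref{eq:w}, the sum of the first two terms in the bracket is at most $C\lambda^2|x|_{u,-1/2}\,\zeta_u$ in modulus, where
\[
\zeta_u=|\omega\nabla\psi|_{u,1/2}+|\omega x|_{u,1/2}|\psi| .
\]
Note that $\U_u(h\zeta)=(h\circ\T_u)\,\U_u\zeta$ for any function $h$. Apply the Cauchy--Schwarz inequality in $u$ at fixed $x$, and use (i). The squared modulus of the contribution of these two terms is then at most
\[
C\lambda^4q(x)^2\int_0^\infty(\U_u\zeta_u)^2\,\d u\le C\lambda^4\int_0^\infty\big(\U_u(\q\zeta_u)\big)^2\,\d u .
\]
Now integrate in $x$. By unitarity and Lemma~\ref{lem:norms}(ii), the result is at most $C\lambda^4(\|\q\,q(\nabla\psi)\|^2+\|\q^2\psi\|^2)$. Lemma~\ref{lem:moments} concludes the proof.
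\end{proof}

\begin{proposition}\label{prop:normal}
For $\phi,\psi\in\Sc$,
\begin{gather}
\|(\V-1)\psi\|\le C\lambda\|(H_0+1)\psi\|,\qquad\N_1(\phi)\le C\N^{\rm ex}(\V\phi),\label{eq:V}\\
|\langle\phi,(\V^*H_1\V-H_3)\psi\rangle|\le C\lambda\,\N_1(\phi)\,\N_2(\psi).\label{eq:normal}
\end{gather}
\end{proposition}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:flow} and~\ref{lem:moments} and from $|\n_i-e_i|\le C\lambda\q$.

A tilde will denote composition with $\T^{-1}$. By Lemma~\ref{lem:flow}(i), $\tilde\q$ and $\q$ are comparable. We have $D(R\n_0)=0$ and $D(R\n_1)=-2R\,\nabla\theta\,\tau\n_0$. Also $\tau\n_0=c^{-1}\n_0-\tanh(2\theta)\n_1$. The chain rule therefore gives
\[
b\V\psi=\U\psi_1,\qquad\V^*D\V\psi=\tilde\Jac\nabla\psi+\tilde\eta\,\psi_1,\qquad
\eta=-2\nabla\theta\,\big(c^{-1}e_0-\tanh(2\theta)e_1\big).
\]
With $\eta_0=2\lambda g\,e_0$, Proposition~\ref{prop:gs}(ii) gives
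\begin{equation}\label{eq:eta}
|\tilde\eta|_*\le C\lambda,\qquad|\tilde\eta-\eta_0|_*\le C\lambda^2\q .
\end{equation}
Since $\ell(y)\le2\ell(\tilde\Jac y)$ and $\ell(\tilde\eta)\le C\lambda$, the second bound in \eqref{eq:V} follows.

By \eqref{eq:form} and the definition of $H_3$,
\begin{align*}
\langle\phi,\V^*H_1\V\psi\rangle&=\langle\tilde\Jac\nabla\phi+\tilde\eta\phi_1,\ \omega(\tilde\Jac\nabla\psi+\tilde\eta\psi_1)\rangle+\langle\phi_1,\tilde c\,\psi_1\rangle,\\
\langle\phi,H_3\psi\rangle&=\langle\nabla\phi+\eta_0\phi_1,\ \omega(\nabla\psi+\eta_0\psi_1)\rangle+(1+2\lambda^2|g|^2)\langle\phi_1,\psi_1\rangle .
\end{align*}
We subtract these expressions term by term.

The terms with two gradients differ by at most $C\lambda^2\|\ell(\nabla\phi)\|\|\ell(\nabla\psi)\|$, by Lemma~\ref{lem:flow}(ii).

For the terms with one gradient, we have pointwise
\[
|\tilde\eta\cdot\omega\tilde\Jac y-\eta_0\cdot\omega y|\le|\tilde\eta|_*\,\ell(\tilde\Jac y-y)+|\tilde\eta-\eta_0|_*\,\ell(y)\le C\lambda^2\q\,\ell(y).
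\]
So they differ by at most
\begin{equation}\label{eq:mixed}
C\lambda^2\big(\|\q\phi_1\|\,\|\ell(\nabla\psi)\|+\|\ell(\nabla\phi)\|\,\|\q\psi_1\|\big).
\end{equation}

For the terms without gradients, \eqref{eq:eta}, Proposition~\ref{prop:gs}(iv) and Lemma~\ref{lem:flow}(i) give
\[
|\tilde\eta|_\omega^2-|\eta_0|_\omega^2+\tilde c-1-2\lambda^2|g|^2=2\lambda^2\big((g\cdot x)^2-|g|^2\big)+O(\lambda^3\q^3).
\]
The remainder contributes at most $C\lambda^3\|\q\phi_1\|\|\q^2\psi_1\|$. Gaussian integration by parts gives
\[
\langle\phi_1,((g\cdot x)^2-|g|^2)\psi_1\rangle=\langle g\cdot\nabla\phi_1,(g\cdot x)\psi_1\rangle+\langle(g\cdot x)\phi_1,g\cdot\nabla\psi_1\rangle,
\]
so the leading term is again bounded by \eqref{eq:mixed}.

Each of these contributions is at most $C\lambda\N_1(\phi)\N_2(\psi)$.
\end{proof}

It remains to pass from $H_3$ to $H_2$. This is the step that determines the shift $\Delta$.

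\begin{lemma}\label{lem:shift}
Let $B=\sigma_+a(g)-\sigma_-a^\dag(g)$ and $I=1+\lambda B$. Then, on $\Sc$,
\[
|\langle\phi,(H_3I-IH_2)\psi\rangle|\le C\lambda^2\N_0(\phi)\N_0(\psi).
\]
\end{lemma}

\begin{proof}
We have $[H_0,B]=-V((\omega-1)g)=-V(p_3-p_2)$, so the terms of first order cancel:
\[
H_3I-IH_2=(\delta_3-\delta_2)K+\lambda^2\big(V(p_3)B-BV(p_2)\big)+\lambda\delta_3\,\sigma_+a(g)+\lambda\delta_2\,\sigma_-a^\dag(g).
\]
Normal ordering gives
\begin{align*}
V(p_3)B-BV(p_2)={}&-g\cdot(p_2+p_3)\,K-K\big(a^\dag(g)a(p_3)+a^\dag(p_2)a(g)\big)\\
&+(1-K)\big(a^\dag(p_3)a(g)+a^\dag(g)a(p_2)\big).
\end{align*}
Since $g\cdot(p_2+p_3)=|g|^2+3|g|_\omega^2=\lambda^{-2}(\delta_3-\delta_2)$, the scalar multiples of $K$ cancel. The vectors $p_2,p_3$ are combinations of $f$ and $g$, and $\delta_2,\delta_3=O(\lambda^2)$. So each remaining term satisfies the stated bound.
\end{proof}

\subsection{Bounding the error of the RWA}

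\begin{proposition}\label{prop:finite}
Under Hypothesis~\ref{hyp:modes}, for $\lambda\le\lambda_0$, $\En\ge1$ and $|t|\le T$,
\[
\|(\e^{-\ii tH_1}-\e^{-\ii tH_2})P^{H_0}_\En\|\le C\lambda\En^{5/2}.
\]
The constants $\lambda_0$ and $C$ depend only on $C_0$ and $\epsilon_0$.
\end{proposition}

\begin{proof}
We may assume $\lambda\En^{5/2}\le1$, since otherwise the bound is trivial. Then $4\En\le\lambda^{-1}$. All the operators are real, so we may also assume $t\ge0$. By \eqref{eq:rel}, $\|(H_i-H_j)P^{H_j}_\En\|\le C\lambda\En^{1/2}$ for $i,j\in\{0,1,2,3\}$.

Apply Proposition~\ref{prop:compare} to $H_1$, $H_3$ and $I=\V$. By Proposition~\ref{prop:normal},
\[
|\langle\Phi,(H_1\V-\V H_3)\psi\rangle|\le C\lambda\N^{\rm ex}(\Phi)\N_2(\psi),\qquad\|(\V-1)P^{H_3}_{2\En}\|\le C\lambda\En .
\]
Proposition~\ref{prop:fullsmooth} and Lemma~\ref{lem:rwasmooth} then give
\[
\|(\e^{-\ii tH_1}-\e^{-\ii tH_3})P^{H_3}_{2\En}\|\le C\lambda\cdot\En\cdot\En^{3/2}+C\lambda\En .
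\]
In the same way, Lemmas~\ref{lem:shift} and~\ref{lem:rwasmooth} give
\[
\|(\e^{-\ii tH_3}-\e^{-\ii tH_2})P^{H_2}_{2\En}\|\le C\lambda^2\En+C\lambda\En^{1/2}.
\]
By \eqref{eq:DK}, both projections can be replaced by $P^{H_0}_\En$ at a cost $C\lambda$. Adding the two estimates proves the claim.
\end{proof}

We now return to the field of Section~\ref{sec:model}, and keep the notation $P^{H_0}_\En=1_{[0,\En]}(H_0)$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:field}. Let $H$ and $\HR$ be given by \eqref{eq:H} and \eqref{eq:HR}, and let $E=\inf\sigma(H)$. There are $\lambda_0>0$ and $C>0$ such that, for all $0<\lambda\le\lambda_0$ and $\En\ge1$,
\begin{equation}\label{eq:main}
\sup_{t\in\R}\big\|\big(\e^{-\ii t(H-E)}-\e^{-\ii t\HR}\big)P^{H_0}_\En\big\|\le C\lambda\,\En^{5/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H_{(n)}$, $H_{\mathrm{RWA},(n)}$ and $H_{0,(n)}$ be the operators on $\mathfrak H$ built from $\omega_{(n)}$ and $f_{(n)}$. Each is the sum of the corresponding operator over $\mathfrak h_n$ and of the same nonnegative free Hamiltonian over $\mathfrak h_n^\perp$. By Lemma~\ref{lem:discrete} and Proposition~\ref{prop:finite}, for each fixed $t$ and all large $n$,
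\[
\big\|\big(\e^{-\ii t(H_{(n)}-E_n)}-\e^{-\ii tH_{\mathrm{RWA},(n)}}\big)1_{[0,2\En]}(H_{0,(n)})\big\|\le C\lambda\En^{5/2}.
\]
Here $E_n=\inf\sigma(H_{(n)})$, and $C$ is independent of $t$ and $n$.

We have $0\le\omega_{(n)}-\omega\le1/n$ and $f_{(n)}\to f$. So the three operators converge strongly on the finite-particle vectors in $\Dom H_0$, which form a core. They therefore converge in the strong resolvent sense. Also $1_{[0,2\En]}(H_{0,(n)})\Phi\to\Phi$ for $\Phi\in\Ran P^{H_0}_\En$. The numbers $E_n$ are bounded, so $E_n\to E_*$ along a subsequence. We obtain $H\ge E_*$, and \eqref{eq:main} with $E_*$ in place of $E$.

Since $\HR\Omega_0=0$, this implies $\sup_t\|\e^{-\ii t(H-E_*)}\Omega_0-\Omega_0\|\le C\lambda$. Averaging over $t$, the mean ergodic theorem gives
\begin{equation}\label{eq:overlap}
\|1_{\{E_*\}}(H)\Omega_0-\Omega_0\|\le C\lambda<1 .
\end{equation}
So $E_*$ is an eigenvalue of $H$, and hence $E_*=E$.
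\end{proof}

The operator $\HR$ commutes with the excitation number $\mathcal N=K+\d\Gamma(1)$.

\begin{corollary}\label{cor:states}
Under the assumptions of Theorem~\ref{thm:main}:
\begin{itemize}
\item[(i)] $\sup_t\|(\e^{-\ii t(H-E)}-\e^{-\ii t\HR})\Phi\|\le C\lambda\|(H_0+1)^3\Phi\|$ for $\Phi\in\Dom H_0^3$. For every $\Phi\in\mathfrak H$, the left-hand side tends to $0$ as $\lambda\to0$.
\item[(ii)] $\sup_t\|[1_Z(\mathcal N),\e^{-\ii tH}]P^{H_0}_\En\|\le C\lambda\En^{5/2}$ for every set $Z$ of integers.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), sum \eqref{eq:main} over dyadic spectral intervals of $H_0$, and then use density. For (ii), note that $\mathcal N$ commutes with both $\HR$ and $H_0$.
\end{proof}

Suppose now that $\omega$ has purely absolutely continuous spectrum. We recall the standard construction of the wave operators. Let $\Omega$ be the normalization of $1_{\{E\}}(H)\Omega_0$, and let $\mathsf W(h)=\e^{\ii(a(h)+a^\dag(h))}$. The vectors $h\in\Dom\omega$ for which $\langle f,\e^{-\ii t\omega}h\rangle$ is integrable in $t$ are dense. Indeed, they include $\chi(\omega)f$ for $\chi\in C_c^\infty$, and every vector of $\Dom\omega$ orthogonal to all of these. For finitely many such $h_i$, put
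\[
\psi=\sum_ic_i\mathsf W(h_i)\,\mathrm{vac},\qquad\Xi_t=\sum_ic_i\mathsf W(\e^{-\ii t\omega}h_i),\qquad
\mathcal W_\pm\psi=\lim_{t\to\pm\infty}\e^{\ii t(H-E)}\Xi_t\Omega .
\]
The limits exist by Cook's method, because the commutator of the interaction with $\mathsf W(h)$ has norm at most $2\lambda|\langle f,h\rangle|$. Since $\e^{-\ii t\omega}\to0$ weakly, $\Xi_t^*\Xi_t\to\|\psi\|^2$ weakly. So $\mathcal W_\pm$ extend to isometries from $\mathcal F$ to $\mathfrak H$, and they intertwine $\d\Gamma(\omega)$ and $H-E$. The scattering operator $\mathsf S=\mathcal W_+^*\mathcal W_-$ commutes with $\d\Gamma(\omega)$. Define $\mathcal W_\pm^{\rm RWA}$ and $\mathsf S_{\rm RWA}$ in the same way from $\HR$ and $\Omega_0$.

\begin{corollary}\label{cor:S}
Assume in addition that $\omega$ has purely absolutely continuous spectrum, and let $P=1_{[0,\En]}(\d\Gamma(\omega))$. Then
\[
\|(\mathcal W_\pm-\mathcal W_\pm^{\rm RWA})P\|+\|(\mathsf S-\mathsf S_{\rm RWA})P\|\le C\lambda\En^{5/2}.
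\]
\end{corollary}

\begin{proof}
By \eqref{eq:overlap}, $\|\Xi_t(\Omega-\Omega_0)\|\to\|\psi\|\|\Omega-\Omega_0\|\le C\lambda\|\psi\|$. Also $\Xi_t\Omega_0=\e^{-\ii tH_0}(e_0\otimes\psi)$. Hence
\[
\|(\mathcal W_\pm-\mathcal W^{\rm RWA}_\pm)\psi\|\le C\lambda\|\psi\|+\sup_t\|(\e^{\ii t(H-E)}-\e^{\ii t\HR})\e^{-\ii tH_0}(e_0\otimes\psi)\| .
\]
Both sides are continuous in $\psi$, so this holds on all of $\mathcal F$. Theorem~\ref{thm:main} gives the bound for the wave operators. The bound for the scattering operators follows, because both commute with $P$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Assume Hypothesis~\ref{hyp:field}.
\begin{itemize}
\item[(i)] For each fixed $t\ne0$ there is $c_t>0$ such that, for small $\lambda$, the distance from $\e^{-\ii tH}\Omega_0$ to $\C\Omega_0$ is at least $c_t\lambda$. So no Hamiltonian commuting with $\mathcal N$ can replace $\HR$ in \eqref{eq:main} with an error $o(\lambda)$.
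\item[(ii)] Let $\delta\in\R$, $H^\delta=\HR+\lambda^2\delta K$, $\Phi=e_1\otimes\mathrm{vac}$ and $\Gamma=2\pi J(1)$. Then
\[
\lim_{\tau\to\infty}\lim_{\lambda\to0}\big|\langle\e^{-\ii\tau\lambda^{-2}H^\delta}\Phi,\e^{-\ii\tau\lambda^{-2}H}\Phi\rangle\big|=\frac{\Gamma}{\sqrt{\Gamma^2+\delta^2}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Duhamel's formula, the distance is $\lambda\|\int_0^t\e^{-\ii s(\omega+1)}f\,\d s\|+O(\lambda^2)$. The coefficient of $\lambda$ is nonzero, because the spectral measure of $f$ is continuous. The kernel of $\mathcal N$ is $\C\Omega_0$, which proves the second claim.

(ii) By Theorem~\ref{thm:main} we may replace $H$ by $\HR$. The sector $\mathcal N=1$ is invariant under $H^\delta$. Eliminating the boson, we find that $A_\delta(t)=\e^{\ii t}\langle\Phi,\e^{-\ii tH^\delta}\Phi\rangle$ solves
\[
\dot A_\delta(t)=-\ii(\Delta+\lambda^2\delta)A_\delta(t)-\lambda^2\int_0^t\e^{\ii s}W(\ii s)A_\delta(t-s)\,\d s .
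\]
Since $|A_\delta|\le1$ and $W(\ii\,\cdot)\in L^1$, the functions $\tau\mapsto A_\delta(\tau/\lambda^2)$ are uniformly Lipschitz. We have $\operatorname{Re}\int_0^\infty\e^{\ii s}W(\ii s)\,\d s=\Gamma/2$. So every limit point equals $\e^{-(\Gamma/2+\ii\delta+\ii\epsilon)\tau}$, where $\epsilon$ is real and independent of $\delta$. By \eqref{eq:duhamel} with $I=1$,
\[
\langle\e^{-\ii tH^\delta}\Phi,\e^{-\ii t\HR}\Phi\rangle=1+\ii\lambda^2\delta\int_0^t\overline{A_\delta(s)}A_0(s)\,\d s .
\]
In the double limit this tends to $1+\ii\delta/(\Gamma-\ii\delta)=\Gamma/(\Gamma-\ii\delta)$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} justifies the RWA throughout the decay of the atom and for all later times. The reason that the error does not accumulate is visible in Proposition~\ref{prop:normal}. After dressing, every error term has an annihilation operator, of the spin or of the field, on each side. Errors are therefore produced only while an excitation is present at the atom. By Proposition~\ref{prop:fullsmooth}, the total time for which this can happen is limited by the energy of the state.

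The dependence on $\lambda$ is optimal, and the shift is necessary. The unshifted approximation corresponds to $\delta=-\langle f,(\omega+1)^{-1}f\rangle$ in Proposition~\ref{prop:sharp}(ii). Its overlap with the true state after spontaneous emission stays bounded away from $1$, however weak the coupling. We do not claim that the exponent $5/2$ of the energy is optimal, and we have not computed the constants.

Three restrictions remain. First, \eqref{eq:hyp} implies $J(\nu)\le C\nu$, so sub-Ohmic fields are excluded. This bound is what lets energy, rather than boson number, control the field at the atom in Proposition~\ref{prop:smooth}. Second, we assume an ultraviolet cutoff. Some condition of this kind is needed for $\Delta$ to be finite, but $\omega f\in\mathfrak h$ is probably more than necessary. Third, the resonance condition $J(1)>0$ is used in an essential way. For a single mode, or for an atom in a band gap, an excitation can stay at the atom forever, and the mechanism above does not operate.

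It would be interesting to treat several atoms, where dark or slowly decaying states may occur, and fields at positive temperature. The Ising representation of the ground state is the step that is most specific to the present model.

\end{document}
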